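\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\og}{\overline{g}}
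\newcommand{\oG}{\overline{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the stability of blowdowns along Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Ozuch proved that a closed Ricci flow forms a singularity modeled on the blowdown soliton of Feldman, Ilmanen and Knopf as soon as one large region is close to that soliton and the geometry elsewhere is controlled. We give a short proof of their theorem, starting from the same linear stability result of Naff and Ozuch. We add to the Ricci--DeTurck flow a finite-rank feedback, made of a rescaling and compactly supported diffeomorphisms, which makes its linearization coercive. The theorem then follows from one energy estimate and one barrier, with no pseudolocality, harmonic map heat flow or topological selection of parameters. The proof applies to every strictly stable asymptotically conical shrinker, needs no lower volume bound, and allows perturbations that are small only in $C^0$.
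\end{abstract}

\maketitle

\section{Introduction}

Finite time singularities of Hamilton's Ricci flow \cite{Ham82} are studied through shrinking solitons. In dimension four, the solitons of most interest for a theory of generic flows are those whose singularities survive perturbation of the initial metric. Kim and Ozuch \cite[Theorem A]{KO26} showed that the blowdown soliton of \cite{FIK03} has this property in a strong local form. It is enough for a single large region to resemble the soliton, provided the rest of the manifold has controlled geometry at a larger scale.

In this article we give a short proof of that theorem. The main obstacle is that the linearized Ricci--DeTurck operator of the soliton has nonnegative eigenvalues, all caused by scaling and diffeomorphisms. We damp these modes during the evolution, by terms that change the solution only through scaling, diffeomorphisms and a change of time. The damped equation is stable in the ordinary sense, and a continuity argument on the closed manifold is enough to treat it.

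\subsection{Background and motivation}

\subsubsection{The blowdown soliton}
The blowdown soliton $(M,\og,f)$ is an asymptotically conical K\"ahler shrinker on the blow-up of $\mathbb C^2$ at a point. M\'aximo \cite{Max14} obtained it as a singularity model of compact K\"ahler--Ricci flows. Stolarski \cite{Sto26} realized every asymptotically conical shrinker as a singularity model of some closed flow. Naff and Ozuch \cite{NO25} proved that the blowdown soliton is strictly linearly stable in the sense of \cite{CHI04}. Their result is the only deep input here, as it is the spectral input of \cite{KO26}.

\subsubsection{Earlier proofs of dynamical stability}
We know of two. Shin \cite{Shi26} constructed a $C^{2,\alpha}$-open set of metrics forming this singularity, around a metric that contains an exact piece of the soliton. He removes the nine nonnegative modes by exact modulation, which he combines with trapping estimates on receding domains and adaptive grafts. Kim and Ozuch \cite{KO26} proved the local statement considered here. They fix the gauge by harmonic map heat flow and control the exterior by pseudolocality. They then select nine initial parameters by a Wa\.zewski argument in the manner of \cite{Sto26}, using a localization taken from the PDE-ODI principle of Bamler and Lai.

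In a related direction, Li, Yan and Zhang \cite{LYZ26} proved uniqueness of the tangent flow for any asymptotically conical shrinker, under the assumption that it occurs as one tangent flow.

\subsection{Statement of the main results}
All shrinkers are complete and connected, and are normalized by
\begin{equation}\label{eq:soliton}
\Ric_{\og}+\nabla^2f=\tfrac12\og,\qquad R_{\og}+|\nabla f|^2=f.
\end{equation}
As in \cite{KO26}, we write $M_l:=\{2\sqrt f<l\}$.

\begin{theoremx}\label{thm:A}
Let $(M,\og,f)$ be the blowdown soliton and let $c>0$. There are $\epsilon>0$ and $\Gamma_0>0$ such that the following holds for all $\Gamma\ge\Gamma_0$ and $T_0>0$. Let $(N,G_0)$ be a closed Riemannian manifold, and let $\iota\colon U\to M_{100\Gamma}$ be a diffeomorphism from an open subset of $N$, with
\[
\norm{T_0^{-1}G_0-\iota^*\og}_{C^2(U;\,\iota^*\og)}<\epsilon,
\qquad
|\Rm_{G_0}|\le\frac1{T_0(c\Gamma)^2}\ \text{ on }N\setminus\iota^{-1}(M_\Gamma).
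\]
Then the maximal Ricci flow $(G(s))_{s\in[0,T_G)}$ with $G(0)=G_0$ has $|T_G-T_0|<T_0/10$. Moreover, there are points $x_s\in N$ and $o\in M$ such that
\[
\bigl(N,(T_G-s)^{-1}G(s),x_s\bigr)\longrightarrow(M,\og,o)\qquad\text{as }s\nearrow T_G
\]
in the smooth pointed Cheeger--Gromov sense.
\end{theoremx}

This contains the main theorem of \cite{KO26}, whose hypotheses ask in addition for closeness in $C^{13}$ and for a lower volume bound. We deduce it from the next statement, which holds in every dimension. Strict stability is defined in Definition \ref{def:stable}.

\begin{theoremx}\label{thm:B}
Let $(M^n,\og,f)$ be a nonflat, strictly stable, asymptotically conical shrinker. There are $\delta_0>0$ and $C<\infty$ such that the following holds for $0<\delta\le\delta_0$ and $\Gamma\ge1/\delta$. Let $N$ be a closed manifold containing $M_{2\Gamma}$ as an open subset. Let $G_*$ and $G_0$ be smooth metrics on $N$ with
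\begin{equation}\label{eq:hyp}
\begin{gathered}
\norm{G_*-\og}_{C^2(M_{2\Gamma};\,\og)}\le\delta,\qquad
|\Rm_{G_*}|\le\delta\ \text{ on }N\setminus M_{2\Gamma},\\
|G_0-G_*|_{G_*}\le\delta\ \text{ on }N.
\end{gathered}
\end{equation}
Then the maximal Ricci flow $(G(s))_{s\in[0,T_G)}$ with $G(0)=G_0$ has the following properties.
\begin{enumerate}
\item \emph{Singular time.} $|T_G-1|\le C\delta$.
\item \emph{Convergence.} There are embeddings $\cF_s$ into $N$, defined on open sets that exhaust $M$ as $s\nearrow T_G$, such that $(T_G-s)^{-1}\cF_s^*G(s)\to\og$ in $C^\infty_{\loc}(M)$.
\item \emph{No other blowup.} For every $l\ge1$,
\[
\limsup_{s\nearrow T_G}\ (T_G-s)\sup_{N\setminus\cF_s(M_l)}|\Rm_{G(s)}|\le Cl^{-2}.
\]
\end{enumerate}
\end{theoremx}

By (2) and (3), the singularity is of Type I, and the points of maximal curvature eventually lie in $\cF_s(M_l)$ for a fixed $l$. The description of the singular time slice and the continuation through it, which are also proved in \cite{KO26}, are not treated here.

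\subsection{Strategy of the proof}
Let $L_f=\Delta_f+2\Rm_{\og}$. A compactness argument (Section \ref{sec:spectral}) turns strict stability into coercivity of
\[
-L_f+\sum_{i=1}^m\langle\,\cdot\,,k_i\rangle_f\,k_i,\qquad k_i=a_i\og+\cL_{X_i}\og,
\]
for finitely many constants $a_i$ and \emph{compactly supported} vector fields $X_i$. In Section \ref{sec:gauge} we write a flow on $N$, equivalent to Ricci flow, whose linearization near the soliton is governed by this operator. Its background metric is the soliton flow in the middle and is constant in time far away.

As long as the solution is $C^0$-close to the background, an energy estimate gives exponential decay in the Gaussian norm (Section \ref{sec:energy}). No splitting into stable and unstable parts is needed. This decay improves the $C^0$ bound near the center of the soliton, and a barrier carries the improvement to all of $N$ (Section \ref{sec:sup}). The same barrier covers the exterior, which is why pseudolocality is not needed. Section \ref{sec:proof} closes the argument. Appendix \ref{app:shi} proves the standard interior derivative estimate that we use.

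Several ingredients come from earlier work. Adjusting scale and gauge during the evolution is the method of modulation, which Shin \cite{Shi26} applies to this soliton. Hintz and Vasy \cite{HV18} removed pure gauge modes of the Einstein equations by a finite-dimensional, compactly supported change of gauge. The glued background, the growing cutoff and a barrier built from $1/(1+f)$ appear in \cite{KO26}. Combining an $L^2$ estimate with interior estimates for the Ricci--DeTurck flow follows Schn\"urer, Schulze and Simon \cite{SSS11}. Updating a feedback only when it has drifted by a set amount is a standard device of control theory \cite{Tab07}. The simplification comes from using a damping term in place of orthogonality conditions or shooting, and from solving the damped equation directly on $N$.

\section{Weighted Spectral Analysis}\label{sec:spectral}

Fix an asymptotically conical shrinker $(M^n,\og,f)$. We use the following known facts. The scalar curvature is nonnegative \cite{Che09}. The function $f$ is proper, and all its powers are integrable for $d\nu:=e^{-f}d\mu_{\og}$ \cite{CZ10}. The conical structure enters only through the bounds
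\begin{equation}\label{eq:decay}
|\nabla^j\Rm_{\og}|\le C_j(1+f)^{-1-j/2},\qquad j\ge0,
\end{equation}
see \cite[Proposition 2.1]{KW15} and \cite[Section 2]{Sto26}. Together with \eqref{eq:soliton}, these facts give
\begin{equation}\label{eq:f}
f-C\le|\nabla f|^2\le f,\qquad|\nabla^2f|\le C,\qquad\Delta_ff=\tfrac n2-f,
\end{equation}
where $\Delta_f=\Delta-\nabla_{\nabla f}$. We write $\langle\cdot,\cdot\rangle_f$ and $\norm\cdot$ for the inner product and norm of $L^2_f=L^2(d\nu)$, and $\norm v_{H^1_f}^2=\norm v^2+\norm{\nabla v}^2$. The next lemma is standard; compare \cite[Section 2]{Sto26}.

\begin{lemma}\label{lem:hardy}
If $v$ is a smooth tensor field with $\nabla v\in L^2_f$, then $v\in L^2_f$ and
\begin{equation}\label{eq:hardy}
\int_Mf|v|^2\,d\nu\le n\norm v^2+4\norm{\nabla v}^2.
\end{equation}
The embedding $H^1_f\subset L^2_f$ is compact.
\end{lemma}

\begin{proof}
For large $\rho$, the flux of $e^{-f}|v|^2\nabla f$ out of $\{f\le\rho\}$ is nonnegative. By \eqref{eq:f},
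\[
\int_{f\le\rho}(f-\tfrac n2)|v|^2d\nu\le\int_{f\le\rho}\langle\nabla f,\nabla|v|^2\rangle\,d\nu\le\int_{f\le\rho}\bigl(\tfrac12f|v|^2+2|\nabla v|^2\bigr)d\nu.
\]
Thus $\int_{f\le\rho}(f-n)|v|^2d\nu\le4\norm{\nabla v}^2$. Letting $\rho\to\infty$ proves the first two claims. Compactness follows from \eqref{eq:hardy} and Rellich's theorem.
\end{proof}

In particular, the operator $L_f=\Delta_f+2\Rm_{\og}$ on symmetric $2$-tensors has discrete spectrum. The quadratic form of $-L_f$ is
\[
\cQ(v):=\norm{\nabla v}^2-2\langle\Rm_{\og}(v),v\rangle_f.
\]
Consider the linear space of infinitesimal symmetries
\[
\cS:=\{a\og+\cL_X\og\ :\ a\in\RR,\ X\in C_c^\infty(M;TM)\}\subset L^2_f.
\]

\begin{definition}\label{def:stable}
The shrinker is \emph{strictly stable} if $\cQ(v)>0$ for every nonzero $v\in H^1_f$ that is $L^2_f$-orthogonal to $\cS$.
\end{definition}

Orthogonality to $\cS$ means that $\operatorname{div}_fv=0$ and $v\perp\Ric_{\og}$, so this is the usual notion. We use the result of Naff and Ozuch in the following form.

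\begin{theorem}[{\cite[Theorem 1 and Remark 2]{NO25}}]\label{thm:NO}
On the blowdown soliton, the eigentensors of $L_f$ in $L^2_f$ with nonnegative eigenvalue are spanned by $\Ric_{\og}$ and the Hessians of eight smooth functions.
\end{theorem}

\begin{corollary}\label{cor:FIK}
The blowdown soliton is strictly stable.
\end{corollary}

\begin{proof}
By \eqref{eq:soliton}, each such eigentensor has the form $a\og+\cL_Z\og$ with $Z$ a gradient. Then $\nabla Z\in L^2_f$, so $Z\in L^2_f$ by Lemma \ref{lem:hardy}. Multiplying $Z$ by exhausting cutoffs with bounded gradient shows that the eigentensor lies in the closure of $\cS$. Hence every $v\perp\cS$ lies in the negative spectral subspace of $L_f$.
\end{proof}

\begin{proposition}\label{prop:coercive}
On a strictly stable shrinker, there are $k_1,\dots,k_m\in\cS$ and $\lambda\in(0,1]$ such that
\begin{equation}\label{eq:coercive}
\cQ(v)+\sum_{i=1}^m\langle v,k_i\rangle_f^2\ge\lambda\norm v_{H^1_f}^2\qquad\text{for all }v\in H^1_f.
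\end{equation}
\end{proposition}

\begin{proof}
Let $(k_i)_{i\ge1}$ be an $L^2_f$-dense sequence in $\cS$. Suppose that \eqref{eq:coercive} fails with $\lambda=1/m$ for every $m$. Then there are $v_m$ with $\norm{v_m}_{H^1_f}=1$ and
\[
\cQ(v_m)+\sum_{i\le m}\langle v_m,k_i\rangle_f^2<1/m.
\]
A subsequence converges to some $v$, weakly in $H^1_f$ and strongly in $L^2_f$. Since $\cQ(v_m)\ge-C$, we have $\langle v,k_i\rangle_f^2\le C$ for all $i$. So $\langle v,\cdot\rangle_f$ is bounded on the whole linear space $\cS$, and therefore vanishes on it. Lower semicontinuity gives $\cQ(v)\le0$, hence $v=0$. But then $\norm{v_m}\to0$ and $\cQ(v_m)\to1$ along the subsequence, a contradiction.
\end{proof}

\section{The Feedback Gauge}\label{sec:gauge}

From now on we work under the hypotheses of Theorem \ref{thm:B}. Fix $\lambda$ and $k_i=a_i\og+\cL_{X_i}\og$ as in Proposition \ref{prop:coercive}. Unless stated otherwise, constants $C$ depend only on the soliton and on these choices. There are two small parameters. We first choose $\eta>0$, depending on the same data and smaller than the constant $\eta_0$ of Lemma \ref{lem:shi}. We then choose $\delta_0\le\eta$. No constant $C$ depends on $\eta$, $\delta$, $\Gamma$ or $N$.

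\subsection{The background metric}
For $t\in[0,1)$, put $\tau=-\log(1-t)$. Let $\Psi_\tau$ be the flow of $\nabla f$, and set
\[
\oG(t):=(1-t)\Psi_\tau^*\og,\qquad f_t:=f\circ\Psi_\tau,\qquad\cK:=\frac1{(1-t)(1+f_t)}.
\]
Then $\oG$ is the Ricci flow of the soliton, and \eqref{eq:decay} becomes
\begin{equation}\label{eq:K}
|\nabla^j\Rm_{\oG(t)}|_{\oG(t)}\le C_j\cK^{1+j/2}.
\end{equation}
Since $\partial_\tau f_t=|\nabla f|^2\circ\Psi_\tau$, we see from \eqref{eq:f} that $f_t$ is nondecreasing in $t$, while $(1-t)f_t$ is nonincreasing and at least $f-C$. As $\Gamma$ is large,
\begin{equation}\label{eq:outside}
(1-t)f_t\ge\Gamma^2/5\quad\text{and}\quad\cK\le5\Gamma^{-2}\qquad\text{on }M\setminus M_\Gamma.
\end{equation}

Let $\zeta$ be a cutoff, given by a fixed function of $f/\Gamma^2$, which equals $1$ near $\overline{M_\Gamma}$ and has compact support in $M_{2\Gamma}$. By \eqref{eq:f}, $|\nabla\zeta|+|\nabla^2\zeta|\le C$. Define a metric on $N$ by
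\[
\beta(t):=\zeta\,\oG(t)+(1-\zeta)\,G_*.
\]

\begin{lemma}\label{lem:background}
We have $|G_0-\beta(0)|_{\beta(0)}\le C\delta$ on $N$. On $M_\Gamma$, we have $\beta=\oG$. On $N\setminus M_\Gamma$, the family $\beta$ is smooth up to $t=1$, and
\[
|\Rm_\beta|_\beta+|\partial_t\beta|_\beta\le C\delta.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:hyp}, and the second from the definition. On $M_{2\Gamma}\setminus M_\Gamma$, \eqref{eq:K} and \eqref{eq:outside} give $|\nabla^j\Rm_{\oG}|\le C_j\Gamma^{-2}$. Integrating $\partial_t\oG=-2\Ric_{\oG}$, we find that $\oG$ is smooth up to $t=1$ there, with $\norm{\oG(t)-\og}_{C^2}\le C\Gamma^{-2}$. Hence $\norm{\beta(t)-\og}_{C^2}\le C\delta$ on this annulus, where also $|\Rm_{\og}|\le C\delta$. This bounds $\Rm_\beta$, and $\partial_t\beta=-2\zeta\Ric_{\oG}$ is bounded as claimed. Outside $M_{2\Gamma}$ we have $\beta=G_*$.
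\end{proof}

\subsection{The controlled flow}
A \emph{control} is a left-continuous, piecewise constant function $u(t)\in\RR^m$, with finitely many jumps on each compact subinterval of its domain. Put
\[
a_u:=\sum_iu_ia_i,\qquad X_u:=\sum_iu_iX_i,\qquad Y:=\Psi_\tau^*X_u.
\]
Because $f\le f_t$, the field $Y$ is supported in a fixed compact subset of $M_\Gamma$, and we extend it by zero to $N$. Let $W(g,\beta)^k=g^{ij}(\Gamma(g)^k_{ij}-\Gamma(\beta)^k_{ij})$ be the DeTurck vector field. We study the equation
\begin{equation}\label{eq:flow}
\partial_tg=-2\Ric_g+\cL_{W(g,\beta)}g+\frac1{1-t}\bigl(a_ug+\cL_Yg\bigr),\qquad g(0)=G_0,
\end{equation}
on $N$. Solutions are continuous in $t$ with values in $C^\infty(N)$, and smooth on the closed intervals between jumps. At a jump, $\partial_t$ means the left derivative.

On $N$, norms, covariant derivatives and curvature are those of $\beta(t)$ unless indicated. With the convention $\beta^{ab}R_{iajb}=\Ric_{ij}$, the identity of \cite[Lemma 2.1]{Shi89} reads
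\begin{equation}\label{eq:shi}
\begin{split}
(-2\Ric_g+\cL_{W(g,\beta)}g)_{ij}={}&g^{ab}\nabla_a\nabla_bg_{ij}-g^{ab}\beta^{pq}(g_{ip}R_{jaqb}+g_{jp}R_{iaqb})\\
&+(g^{-1}*g^{-1}*\nabla g*\nabla g)_{ij}.
\end{split}
\end{equation}
Set $H:=g-\beta$ and $\Box:=\partial_t-g^{ab}\nabla_a\nabla_b$. As long as $|H|\le\frac12$, we obtain
\begin{equation}\label{eq:H}
\Box H=\nabla H*\nabla H+\Rm_\beta*H-(\partial_t\beta+2\Ric_\beta)+\frac1{1-t}\bigl(a_ug+\cL_Yg\bigr).
\end{equation}
Here and below, $*$ allows coefficients that depend on $g$ and $g^{-1}$ and are bounded by dimensional constants.

We also use self-similar variables. On $\Omega_\tau:=\Psi_\tau(M_\Gamma)\subset M$, define
\[
\hat g=\og+h:=(1-t)^{-1}(\Psi_\tau^{-1})^*g(t),\qquad\text{so that}\qquad|h|_{\og}\circ\Psi_\tau=|H|_\beta.
\]
By \eqref{eq:outside}, $\Omega_\tau$ contains $\{f<e^\tau\Gamma^2/5\}$. Equation \eqref{eq:flow} becomes
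\begin{equation}\label{eq:ghat}
\partial_\tau\hat g=-2\Ric_{\hat g}+\cL_{W(\hat g,\og)+X_u-\nabla f}\,\hat g+(1+a_u)\hat g.
\end{equation}
Expanding with \eqref{eq:shi} and \eqref{eq:soliton}, where derivatives are now those of $\og$, we get
\begin{equation}\label{eq:h}
\begin{gathered}
\partial_\tau h=L_fh+\sum_iu_ik_i+\cE,\\
\cE=(\hat g^{ab}-\og^{ab})\nabla_a\nabla_bh+\nabla h*\nabla h+\Rm_{\og}*h*h+a_uh+\cL_{X_u}h.
\end{gathered}
\end{equation}

\subsection{Admissible solutions}
Fix a smooth function $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi:=\chi_0(\delta e^{-\tau}f),\qquad v:=\chi h,\qquad p:=\bigl(\langle v,k_i\rangle_f\bigr)_{1\le i\le m}\in\RR^m.
\]
Since $\Gamma\ge1/\delta$ and $\delta$ is small, $\chi$ has compact support in $\Omega_\tau$. Thus $v$ is defined on all of $M$.

\begin{definition}
A solution of \eqref{eq:flow} is \emph{admissible} on a time interval starting at $0$ if, on that interval,
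\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{A1} $|H|\le\eta$ on $N$, and
\item\label{A2} $|u+p|\le\delta(1-t)$.
\end{enumerate}
\end{definition}

The feedback law we have in mind is $u=-p$. The tolerance in \ref{A2} lets us use piecewise constant controls, so that only the classical short time existence theorem is required.

\section{Decay in the Gaussian Norm}\label{sec:energy}

\begin{proposition}\label{prop:energy}
If $\eta$ is small enough, every admissible solution satisfies
\begin{equation}\label{eq:L2}
\norm v+|u|\le C\delta e^{-\lambda\tau/2}.
\end{equation}
In particular, $\int\frac{|u|}{1-t}\,dt=\int|u|\,d\tau\le C\delta$.
\end{proposition}

\begin{proof}
By \ref{A1} and \ref{A2}, we have $|h|\le\eta$, $|p|\le C\norm v\le C\eta$ and $|u|\le C\eta$. The quantities $1-\chi$, $\nabla\chi$ and $\partial_\tau\chi$ are bounded by $C$ and supported in $\{f\ge e^\tau/\delta\}$. This set has $\nu$-measure at most
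\[
\delta^2e^{-2\tau}\int_Mf^2d\nu\le C\delta^2e^{-2\tau}.
\]
Consequently,
\[
\frac12\frac d{d\tau}\norm v^2\le\int_M\chi^2\langle\partial_\tau h,h\rangle\,d\nu+C\delta^2e^{-2\tau}.
\]
We insert the three terms of \eqref{eq:h} in turn. Integration by parts gives
\[
\int_M\chi^2\langle L_fh,h\rangle\,d\nu=-\cQ(v)+\int_M|\nabla\chi|^2|h|^2d\nu\le-\cQ(v)+C\delta^2e^{-2\tau}.
\]
The tensors $k_i$ are bounded, and $u\cdot p\le-|p|^2+C\delta e^{-\tau}\norm v$ by \ref{A2}. So
\[
\sum_iu_i\int_M\chi^2\langle k_i,h\rangle\,d\nu\le u\cdot p+C\delta^2e^{-2\tau}\le-|p|^2+\frac\lambda4\norm v^2+C\delta^2e^{-2\tau}.
\]
In the first term of $\cE$ we integrate by parts once. The result is bounded by
\[
C\int_M\bigl(\chi^2|h||\nabla h|^2+\chi|\nabla\chi||h|^2|\nabla h|+\chi^2\sqrt f\,|h|^2|\nabla h|\bigr)d\nu.
\]
The other terms of $\cE$ are bounded pointwise by $C(|\nabla h|^2+\eta|h|+\eta|\nabla h|)$. Using $\chi|\nabla h|\le|\nabla v|+|\nabla\chi||h|$ and \eqref{eq:hardy}, we find
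\begin{align*}
\int_M\chi^2\langle\cE,h\rangle\,d\nu&\le C\eta\int_M\bigl(\chi^2|\nabla h|^2+(1+f)|v|^2+|\nabla\chi|^2|h|^2\bigr)d\nu\\
&\le C\eta\norm v_{H^1_f}^2+C\delta^2e^{-2\tau}.
\end{align*}

Choose $\eta$ so that $C\eta\le\lambda/4$. Adding the three estimates and applying \eqref{eq:coercive} yields
\[
\frac d{d\tau}\norm v^2\le-\lambda\norm v^2+C\delta^2e^{-2\tau}.
\]
Since $\norm{v(0)}\le C\delta$ by Lemma \ref{lem:background}, and $\lambda\le1$, this gives the bound for $\norm v$. The bound for $u$ follows from \ref{A2}.
\end{proof}

\section{The Bound \texorpdfstring{\ref{A1}}{(A1)} Improves Itself}\label{sec:sup}

\begin{proposition}\label{prop:sup}
If $\eta$ is small enough, and $\delta_0$ is small enough in terms of $\eta$, every admissible solution satisfies $|H|\le\eta/2$ on $N$.
\end{proposition}

\begin{proof}
Let $w:=|H|^2$. We may assume that the time interval is a compact interval $[0,t']$, and that $|u|\le1$.

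\textbf{Step 1: a parabolic inequality.} We have
\[
\Box w=2\langle\Box H,H\rangle-2g^{ab}\langle\nabla_aH,\nabla_bH\rangle+\partial_t\beta*H*H.
\]
Insert \eqref{eq:H}. For small $\eta$, the terms quadratic in $\nabla H$ add up to at most $-|\nabla H|^2$. Next,
\[
\cL_Yg=\nabla_YH+g*\nabla Y,\qquad|Y|\le C|u|\sqrt{1-t},\qquad|\nabla Y|\le C|u|.
\]
The control therefore contributes at most $|\nabla H|^2+C|u|/(1-t)$. On $M_\Gamma$, the defect $\partial_t\beta+2\Ric_\beta$ vanishes, and the curvature terms contribute at most $C\cK w$. On $N\setminus M_\Gamma$, the defect and the curvature terms contribute at most $C\delta$, by Lemma \ref{lem:background}. Hence, for some constant $C_0$,
\begin{equation}\label{eq:w}
\Box w\le C_0\Bigl(\mathbf 1_{M_\Gamma}\cK w+\delta+\frac{|u|}{1-t}\Bigr)\qquad\text{on }N.
\end{equation}

By \eqref{eq:f}, on $M_\Gamma$ we also have
\begin{align*}
(1-t)\,\Box\frac1{1+f_t}&=\Bigl(\frac{\hat g^{ab}\nabla_a\nabla_bf-|\nabla f|^2}{(1+f)^2}-\frac{2\hat g^{ab}\nabla_af\nabla_bf}{(1+f)^3}\Bigr)\circ\Psi_\tau\\
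&\le-\frac{f_t-C}{(1+f_t)^2}.
\end{align*}
We can thus fix a constant $A\ge16C_0$, independent of $\eta$ and $\delta$, such that
\begin{equation}\label{eq:barrier}
\Box\frac1{1+f_t}\le-\frac\cK2\qquad\text{on }M_\Gamma\cap\{f_t\ge A\}.
\end{equation}
For small $\delta$, the set $\{f_t\le A\}\subset\{f\le A\}$ is contained in $M_\Gamma$.

\textbf{Step 2: the core.} We claim that
\begin{equation}\label{eq:core}
w\le C\delta^{4/(n+2)}\qquad\text{on }\{f_t\le A\}.
\end{equation}
For $t\le\frac12$ we have $\cK\le2$. Then \eqref{eq:w}, Proposition \ref{prop:energy} and the maximum principle on $N$ give $w\le C\delta$, which implies the claim.

For $t\ge\frac12$, apply Lemma \ref{lem:shi} to \eqref{eq:ghat}, with background $\og$ and $r=\frac12$. It gives $|\nabla h|\le C$ on $\{f\le A+1\}$, where $\chi=1$ if $\delta$ is small. If $|h|=\theta$ at a point of $\{f\le A\}$, then $|h|\ge\theta/2$ on the ball of radius $\theta/C$ around it. Therefore $\theta^{n+2}\le C\norm v^2\le C\delta^2$, and \eqref{eq:core} follows.

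\textbf{Step 3: outside the core.} Define $\psi$ on $N$ by
\[
\psi:=(1-t)\bigl(\cK-8\Gamma^{-2}\bigr)_+=\Bigl(\frac1{1+f_t}-\frac{8(1-t)}{\Gamma^2}\Bigr)_+\quad\text{on }M_\Gamma,
\]
and by $\psi:=0$ elsewhere. It is continuous by \eqref{eq:outside}. Put
\[
I(t):=C_0\int_0^t\Bigl(2\delta+\frac{|u(\sigma)|}{1-\sigma}\Bigr)d\sigma\le C\delta,\qquad Z:=w+2C_0\eta^2\psi-I.
\]
Let $\cD$ be the compact set obtained from $N\times[0,t']$ by removing $\{f_t<A\}$. Let $(x,t)$ be a maximum point of $Z$ on $\cD$. Suppose that $t>0$ and that $(x,t)$ does not lie on $\{f_t=A\}$. There are two cases, and in both we use $w\le\eta^2$ and $\Gamma^{-2}\le\delta^2$.
\begin{itemize}
\item If $\psi(x,t)>0$, then $\psi$ is smooth near $(x,t)$. By \eqref{eq:w} and \eqref{eq:barrier},
\[
0\le\Box Z\le16C_0\eta^2\Gamma^{-2}-C_0\delta<0.
\]
\item If $\psi(x,t)=0$, then $(x,t)$ is also a maximum point of $w-I$, because $\psi\ge0$. At this point $\mathbf 1_{M_\Gamma}\cK\le8\Gamma^{-2}$, so \eqref{eq:w} gives
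\[
0\le\Box(w-I)\le8C_0\eta^2\Gamma^{-2}-C_0\delta<0.
\]
\end{itemize}
Both are impossible, so the maximum is attained at $t=0$ or on $\{f_t=A\}$. At such points $w\le C\delta^{4/(n+2)}$, by Lemma \ref{lem:background} and \eqref{eq:core}. On $\cD$ we have $2C_0\eta^2\psi\le2C_0\eta^2/A\le\eta^2/8$. Therefore, on $\cD$,
\[
w\le Z+I\le C\delta^{4/(n+2)}+\eta^2/8.
\]
By \eqref{eq:core}, the same bound for $w$ holds in the core. Its right side is at most $\eta^2/4$ if $\delta_0$ is small.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

Fix $\eta$, and then $\delta_0$, so that Propositions \ref{prop:energy} and \ref{prop:sup} hold and $|H(0)|\le\eta/2$.

\subsection{Existence of an admissible solution}

\begin{proposition}\label{prop:exist}
There is an admissible solution of \eqref{eq:flow} on $[0,1)$.
\end{proposition}

\begin{proof}
Set $t_0=0$ and $u(0)=-p(0)$. Suppose that an admissible solution is given on $[0,t_j]$, with $t_j<1$. Put $u\equiv-p(t_j)$ for $t>t_j$. For constant $u$, \eqref{eq:flow} is a strictly parabolic system on a closed manifold, by \eqref{eq:shi}. It therefore has a smooth solution for a short time from any smooth initial metric, as in \cite{DeT83}.

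Let $t_{j+1}\le1$ be maximal such that the solution exists and is admissible on $[0,t_{j+1})$. Since $|H(t_j)|\le\eta/2$ and $p$ is continuous, $t_{j+1}>t_j$. If $t_{j+1}=1$, we are done.

Otherwise, Lemma \ref{lem:shi} bounds all spatial derivatives of $g$ as $t\nearrow t_{j+1}$, with constants that may now depend on $N$, $\beta$ and $t_{j+1}$. So the solution extends smoothly to $t_{j+1}$ and beyond. By Proposition \ref{prop:sup}, \ref{A1} continues to hold for a short time. Maximality then forces equality in \ref{A2}, that is,
\begin{equation}\label{eq:trigger}
|p(t_{j+1})-p(t_j)|=\delta(1-t_{j+1}).
\end{equation}
We now repeat the construction from $t_{j+1}$.

It remains to exclude that $t_j\to t_\infty<1$. In that case the solution is admissible on $[0,t_\infty)$, and $u$ is bounded. The constants of Lemma \ref{lem:shi} do not depend on the jumps, so $\partial_tg$ is bounded as $t\nearrow t_\infty$. Hence $p(t)$ has a limit, which contradicts \eqref{eq:trigger}.
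\end{proof}

\subsection{Return to Ricci flow}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $g$ be the solution given by Proposition \ref{prop:exist}.

\textbf{Step 1: undoing the gauge.} Let $\phi_t$ be the flow on $N$ of $-W(g,\beta)-Y/(1-t)$, with $\phi_0=\mathrm{Id}$. Define
\[
\kappa(t):=\exp\Bigl(-\int_0^t\frac{a_u(\sigma)}{1-\sigma}\,d\sigma\Bigr),\qquad s(t):=\int_0^t\kappa,\qquad T:=\int_0^1\kappa.
\]
By \eqref{eq:flow}, the metrics $\kappa\,\phi_t^*g$ satisfy
\[
\partial_t(\kappa\,\phi_t^*g)=-2\kappa\,\Ric_{\kappa\phi_t^*g}.
\]
As functions of $s$, they solve the Ricci flow between the jumps, and they are continuous in $C^\infty(N)$ across them. By uniqueness \cite{Ham82}, we have $T_G\ge T$ and
\[
G(s(t))=\kappa(t)\,\phi_t^*g(t).
\]
Proposition \ref{prop:energy} shows that $|\log\kappa|\le C\delta$ and that $\kappa$ has a positive limit as $t\nearrow1$. Hence
\[
|T-1|\le C\delta,\qquad\omega(t):=\frac{\kappa(t)(1-t)}{T-s(t)}\longrightarrow1.
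\]

\textbf{Step 2: convergence.} For $s=s(t)$, let $\cF_s:=\phi_t^{-1}\circ\Psi_\tau^{-1}\colon\Omega_\tau\to N$. The sets $\Omega_\tau$ exhaust $M$, and
\[
(T-s)^{-1}\cF_s^*G(s)=\omega(t)\,\bigl(\og+h(\tau)\bigr).
\]
On every compact subset of $M$, we have $h(\tau)\to0$ in $L^2$ by \eqref{eq:L2}. Lemma \ref{lem:shi}, applied to \eqref{eq:ghat}, bounds all derivatives of $h$ there for large $\tau$. Thus $h(\tau)\to0$ in $C^\infty_{\loc}(M)$. Since $\og$ is not flat, the curvature of $G(s)$ is unbounded as $s\nearrow T$. So $T_G=T$, and (1) and (2) are proved.

\textbf{Step 3: no other blowup.} Fix $l\ge1$. Let $t$ be close to $1$, put $r:=\frac l4\sqrt{1-t}$, and let $x\in N\setminus\Psi_\tau^{-1}(M_l)$. The function $2\sqrt f$ is $1$-Lipschitz for $\og$. Hence the ball $B=B_{\beta(t)}(x,r)$ does not meet $\Psi_\tau^{-1}(M_{l/2})$. So $(1-t)f_t\ge r^2$ on $B\cap M_\Gamma$, and by monotonicity $\cK\le r^{-2}$ there at all times up to $t$.

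Rescale $B\times[t-r^2,t]$ parabolically to unit size. We check the bounds required by Lemma \ref{lem:shi} with $k\le2$.
\begin{itemize}
\item Inside $M_\Gamma$, the rescaled background satisfies them by \eqref{eq:K}, with a constant independent of $l$.
\item Outside $M_\Gamma$, it satisfies them once $r$ is small, because $\beta$ is smooth up to $t=1$ there.
\item The rescaled control terms and their derivatives of order at most $3$ are bounded by $Cl^4\sup_{[t-r^2,t]}|u|$, which tends to $0$ as $t\nearrow1$.
\end{itemize}
Thus, for $t$ close to $1$ and uniformly in $x$, we have $r|\nabla H|+r^2|\nabla^2H|\le C$ at $(x,t)$. It follows that
\[
(1-t)|\Rm_{g(t)}|(x)\le C(1-t)r^{-2}=16Cl^{-2}.
\]
Since $\omega\to1$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:FIK}, Theorem \ref{thm:B} applies to the blowdown soliton. Choose $\delta\le\delta_0$ with $C\delta<1/10$, and set
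\[
\epsilon:=\delta,\qquad\Gamma_0:=\max\{\delta^{-1},c^{-1}\delta^{-1/2}\}.
\]
Rescale so that $T_0=1$, and identify $U$ with $M_{100\Gamma}$ through $\iota$. Then \eqref{eq:hyp} holds with $G_*=G_0$. The conclusion follows from Theorem \ref{thm:B}, with any $o\in M$ and with $x_s=\cF_s(o)$ for $s$ close to $T_G$.
\end{proof}

\appendix
\section{Interior Derivative Estimates}\label{app:shi}

The following is the Bernstein estimate of Shi \cite{Shi89}. We include the proof because our equation has a moving background and lower order terms that jump in time.

\begin{lemma}\label{lem:shi}
There is $\eta_0=\eta_0(n)\in(0,\frac1{10})$ with the following property. Let $\beta(t)$, $t\in[-r^2,0]$, be a smooth family of metrics on an $n$-manifold, and let $B=B_{\beta(0)}(x,r)$ be relatively compact. Let $g=\beta+H$ solve
\[
\partial_tg=-2\Ric_g+\cL_{W(g,\beta)+V}\,g+\alpha(t)g\qquad\text{on }B\times[-r^2,0].
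\]
The vector field $V$ and the function $\alpha$ may jump at finitely many times, across which $g$ and its spatial derivatives are continuous. Suppose that $|H|\le\eta_0$ and that
\[
|\alpha|+\sum_{j\le k+1}\bigl(|\nabla^j\Rm_\beta|+|\nabla^j\partial_t\beta|+|\nabla^jV|\bigr)\le\Lambda.
\]
Then $|\nabla^kH|(x,0)\le C(n,k,r,\Lambda)$.
\end{lemma}

\begin{proof}
In this proof, $C$ depends on $n$, $k$, $r$ and $\Lambda$. We pull back by the exponential map of $\beta(0)$ at $x$ and decrease $r$ by a controlled amount. On nested parabolic cylinders we then have cutoffs $\varphi$ with $|\Box\varphi|+|\nabla\varphi|^2/\varphi\le C$. By \eqref{eq:shi},
\[
\Box H=\nabla H*\nabla H+\nabla_VH+F,
\]
where $F$ is a sum of contractions of $\Rm_\beta$, $\partial_t\beta$, $\nabla V$ and $\alpha$ with $g$ and $g^{-1}$. Put $w_j:=|\nabla^jH|^2$. We differentiate the equation in space and use Young's inequality. For small $\eta_0$ and a dimensional constant $c_n\ge1$, this gives
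\begin{gather*}
\Box w_0\le-w_1+C,\qquad\Box w_1\le-w_2+c_nw_1^2+C,\\
\Box w_j\le-w_{j+1}+C(1+w_j^{3/2})\qquad(2\le j\le k).
\end{gather*}
The last inequality holds wherever $w_1,\dots,w_{j-1}\le C$.

Suppose inductively that $w_0,\dots,w_{j-1}\le C$ on a cylinder, where $1\le j\le k$. Then $\Box w_{j-1}\le-w_j+C$ there. If $j=1$, take $b=1/(8c_n)$ and require $\eta_0^2\le b/256$. If $j\ge2$, take $b=1+256\sup w_{j-1}$. In both cases $w_{j-1}\le b/256$, so
\[
|2g^{pq}\nabla_pw_{j-1}\nabla_qw_j|\le16\,w_{j-1}^{1/2}\,w_j\,w_{j+1}^{1/2}\le b\,w_{j+1}+\tfrac14w_j^2.
\]
The function $\Phi:=(b+w_{j-1})w_j$ therefore satisfies
\[
\Box\Phi\le-\tfrac12w_j^2+C(1+w_j^{3/2})\le-\frac{\Phi^2}{16b^2}+C.
\]
Let $\varphi$ be a cutoff that vanishes near the parabolic boundary of the cylinder. At a positive maximum of $\varphi\Phi$, using the left time derivative, we have
\[
0\le\varphi\,\Box(\varphi\Phi)\le-\frac{(\varphi\Phi)^2}{16b^2}+C\varphi\Phi+C.
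\]
Thus $\varphi\Phi\le C$. This bounds $w_j$ on a smaller cylinder and completes the induction.
\end{proof}

\end{document}
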